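\documentclass{amsart}
\usepackage{amssymb,amsthm,tikz}
\usepackage[hmargin=30mm,top=30mm,bottom=35mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}
\newtheorem{propositionmain}[theoremain]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\itm}[1]{\par\smallskip\noindent{\bf #1)}\enskip}

\begin{document}

\title[Transverse intersections and chaos]{A short proof that transverse intersections force chaos for surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the central theorem of the forcing theory of Le Calvez and Tal: a transverse intersection between admissible recurrent paths forces exponentially many periodic points and positive entropy. In a covering space, a single arc cuts out a strip on which an iterate of the map behaves like the tent map. The argument uses only classical plane topology, with no Poincar\'e--Birkhoff theorem and no Conley index. It also proves the later horseshoe theorem of the same authors, and raises its entropy bound from $(\log 4)/(3q)$ to $(\log 2)/q$.
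\end{abstract}
\maketitle

\section{Introduction}

The tent map of $[0,1]$ stretches each half of the interval over the whole interval. By the intermediate value theorem, every periodic sequence of $0$'s and $1$'s is then the itinerary of a periodic point. If the fixed endpoint $0$ is sent to infinity, the phase space is no longer compact, but the only periodic itinerary that is lost is $000\dots$. We will show that this picture accounts for the chaotic behaviour found by P. Le Calvez and F. A. Tal in their forcing theory \cite{LT1}.

Throughout the article, $f$ is a homeomorphism of an oriented surface $M$ that is isotopic to the identity, $I$ is a maximal singular isotopy of $f$, and $\F$ is a foliation transverse to $I$. The definitions we need are recalled in Section 2. We write $h(f)$ for the topological entropy of $f$, or of its extension to the one point compactification if $M$ is not compact. Our purpose is to prove the main structural result of \cite{LT1}, stated there as Theorems 29 and 36.

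\begin{theoremain}\label{th:A}
Suppose that two admissible $\F$-positively recurrent transverse paths $\gamma_1,\gamma_2:\R\to M$, not necessarily distinct, intersect $\F$-transversally. Then, for some $q\geq1$, the number of fixed points of $f^{qn}$ grows exponentially with $n$, and $h(f)>0$.
\end{theoremain}

The original proof realizes transverse loops by periodic orbits, by blowing up the ends of an annulus and applying a Poincar\'e--Birkhoff theorem. It then counts the loops coded by palindromic words. The entropy requires in addition an estimate on homotopy classes of paths and a special open covering. A more direct proof, which builds a horseshoe and relies on Conley index theory, was given by the same authors in \cite{LT2}. See \cite{G} for a survey, and \cite{GM}, \cite{GT} for related constructions with Markovian rectangles.

Following \cite{LT2}, we say that $f^r$ has a \emph{topological horseshoe with $d$ symbols} if there is a homeomorphism $G$ of a compact metric space $Z$ with the following two factors:

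\smallskip
\noindent-\enskip the restriction of $f^r$ to a compact invariant set, with fibers of bounded cardinality;

\smallskip
\noindent-\enskip the shift on $\{1,\dots,d\}^{\Z}$, every $k$-periodic sequence being the image of a fixed point of $G^k$.

\smallskip
We will deduce Theorem \ref{th:A} from the next statement, which assumes no recurrence.

\begin{theoremain}\label{th:B}
Suppose that some transverse path, admissible of order $\leq q$, has an $\F$-transverse self-intersection. Then:
\itm{i} there exists $c>0$ such that $f^{qn}$ has at least $c\,2^n$ fixed points, for every $n\geq 1$;
\itm{ii} for every $n\geq2$, the map $f^{qn}$ has a topological horseshoe with $2^n-1$ symbols in $\dom(I)$;
\itm{iii} $h(f)\geq(\log 2)/q$.
\end{theoremain}

This contains Theorem N of \cite{LT2}, where the bound is $(\log4)/(3q)$, and Proposition 38 of \cite{LT1}, where it is $(\log 2)/(4q)$ under a stronger hypothesis.

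Here is the idea. In the universal covering space of $\dom(I)$, the first leaf of the path bounds a repelling half-plane $A$, and the last leaf bounds an attracting half-plane $B$. One arc joining two translates of $A$ cuts off a half-plane $D$ that contains $B$. The image of a path that crosses the strip $D\setminus\inte(B)$ must cross both this strip and one of its translates. These are the two branches of the tent map. The strip is not compact, but the domain of the second branch is, because a half-plane has only one end. So there is no need to construct a compact rectangle or an index pair.

Several ingredients are borrowed, and we reprove them in the form we need. Lemma \ref{le:forcing} and its proof come from Proposition 20 of \cite{LT1}, and Lemma \ref{le:reduction} is a shortened form of Lemma 30 of that article. The idea of following a preimage of the last leaf between translates of the first one, in an annular covering space, comes from \cite{LT2}. Detecting horseshoes by crossings is due to Kennedy and Yorke \cite{KY}, and the fixed point argument in Proposition \ref{pr:words} is that of Papini and Zanolin \cite{PZ}. What we add is the non compact strip (Proposition \ref{pr:strip}) and the observation that it suffices (Lemma \ref{le:tent}).

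No result of \cite{LT1} or \cite{LT2} is used. In particular we bypass the realization result for loops \cite[Proposition 26]{LT1}. We do not reprove it, nor the applications given in \cite{LT1}, although periodic points with prescribed rotation number come as a by-product (Proposition \ref{pr:rotation}).

\medskip
The article is organized as follows. Section 2 contains the definitions. In Section 3 we express transverse intersections in terms of half-planes and reduce Theorem \ref{th:A} to Theorem \ref{th:B}. The strip is constructed in Section 4, and Theorem \ref{th:B} is proved in Section 5.

\section{Notations}

\subsection{Lines and half-planes}

A \emph{line} is a properly embedded copy of $\R$. An oriented line $\lambda$ of an oriented plane has an open right side $R(\lambda)$ and an open left side $L(\lambda)$. A \emph{half-plane} is the closure of a side of a line. An \emph{arc} is an embedded copy of $[0,1]$.

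We use freely the Jordan--Schoenflies theorem and its usual consequences: a half-plane is homeomorphic to $\R\times[0,+\infty)$, two disjoint lines bound a copy of $\R\times[0,1]$, and a simple loop in an annulus has degree $0$ or $\pm1$. We also use two classical results.

\smallskip
\noindent\emph{Brouwer's lemma} (\cite{Br}, see also \cite{Gu}). Let $T$ be an orientation preserving homeomorphism of the plane without fixed points. If $X$ is path connected and $T(X)\cap X=\emptyset$, then $T^k(X)\cap X=\emptyset$ for every $k\neq0$. In particular $T$ has no periodic point.

\smallskip
\noindent\emph{Bowen's theorem} (\cite[Theorem 17]{Bo}). A factor map with finite fibers, between continuous maps of compact metric spaces, preserves the topological entropy.

\begin{lemma}\label{le:end}
Let $H$ and $D$ be half-planes. If $H\cap\partial D$ is compact and $H\cap D$ is not, then $H\setminus D$ is relatively compact.
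\end{lemma}

\begin{proof}
Choose a compact half-disk $\Delta\subset H$ that contains $H\cap\partial D$ and such that $H\setminus\Delta$ is connected. The set $H\setminus\Delta$ meets $D$ and avoids $\partial D$, so it lies in $D$.
\end{proof}

\subsection{Transverse foliations and admissible paths}

Maximal isotopies and transverse foliations exist by \cite{J} and \cite{Lec}. Here they are given, and only the following part of their definition matters. The isotopy $I$ joins the identity to $f$ on an invariant open set $\dom(I)$. On this set $\F$ is a non singular oriented topological foliation. Every trajectory of $I$ is homotopic in $\dom(I)$, with fixed ends, to a \emph{transverse} path, that is, a path that locally crosses the leaves from right to left.

We work in the component of $\dom(I)$ that contains the paths under study, and denote by $\pi:P\to\dom(I)$ its universal covering. The space $P$ is a plane and the lifted leaves are lines \cite{HR}. Lifting $I$ gives a lift $\widetilde f$ of $f$ that commutes with the covering automorphisms. For every leaf $\phi$ of $P$,
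\begin{equation}\label{eq:oneway}
\text{a transverse path can neither enter $\overline{R(\phi)}$ nor leave $\overline{L(\phi)}$.}
\end{equation}
Since every $z\in P$ is joined to $\widetilde f(z)$ by a transverse path, we have
\begin{equation}\label{eq:brouwer}
\widetilde f^{-1}\bigl(\overline{R(\phi)}\bigr)\subset R(\phi),\qquad \widetilde f\bigl(\overline{L(\phi)}\bigr)\subset L(\phi).
\end{equation}

Write $\phi_z$ for the leaf through $z$. To a transverse path $\gamma:[a,b]\to P$ we attach the half-planes
$$A_\gamma=\overline{R(\phi_{\gamma(a)})},\qquad B_\gamma=\overline{L(\phi_{\gamma(b)})}.$$
They are unions of leaves. The definitions of \cite{LT1} now read as follows.

The path $\gamma$ is \emph{admissible of order $\leq n$} if $\widetilde f^n(A_\gamma)\cap B_\gamma\neq\emptyset$. A path defined on any interval is \emph{admissible} if each compact subpath is admissible of order $\leq n$ for some $n\geq1$. Two transverse paths of $P$ are \emph{equivalent} if they meet the same leaves.

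Let $\gamma_1$, $\gamma_2$ be compact transverse paths of $P$ that cross a common leaf $\phi$ at interior parameters, with $A_{\gamma_1}\cap A_{\gamma_2}=B_{\gamma_1}\cap B_{\gamma_2}=\emptyset$. The four half-planes are then pairwise disjoint, because $\phi$ separates the first two from the last two. Join $\phi$ to them by four disjoint arcs whose interiors avoid $\phi$ and the half-planes. The feet of these arcs on $\phi$ order the pair $(A_{\gamma_1},A_{\gamma_2})$ and the pair $(B_{\gamma_1},B_{\gamma_2})$, independently of the choice of arcs. The paths \emph{intersect transversally} at $\phi$ if the two orders are opposite. This property depends only on the equivalence classes. It persists when the paths are extended, since this only shrinks the half-planes. Paths defined on arbitrary intervals intersect transversally if two compact subpaths do.

Paths of $\dom(I)$ are admissible, are equivalent, or intersect $\F$-transversally if they have lifts with the corresponding property. So an \emph{$\F$-transverse self-intersection} is a transverse intersection between a lift $\gamma$ and $T\gamma$, for a covering automorphism $T$, necessarily non trivial. Finally, a transverse path defined on $\R$ is \emph{$\F$-positively recurrent} if each compact subpath is equivalent to subpaths that occur arbitrarily late.

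\section{Transverse intersections and half-planes}

\subsection{Linking and forcing}

\begin{lemma}\label{le:link}
Let $\gamma_1$, $\gamma_2$ be compact transverse paths of $P$ that intersect transversally. If $X_i$ is a path connected set containing $A_{\gamma_i}\cup B_{\gamma_i}$, for $i=1,2$, then $X_1\cap X_2\neq\emptyset$. In particular $\gamma_1$ meets $\gamma_2$.
\end{lemma}

\begin{proof}
Use the four arcs of the definition. Let $\ell_i$ be a proper path that comes from infinity in $A_{\gamma_i}$, follows the arc to $\phi$, a segment of $\phi$ and the arc to $B_{\gamma_i}$, and goes to infinity in $B_{\gamma_i}$. The orders being opposite, $\ell_1$ and $\ell_2$ have algebraic intersection number $\pm1$. This number does not change if the paths are modified on compact intervals, and such a modification puts $\ell_i$ inside $X_i$.

For the last assertion take $X_i=A_{\gamma_i}\cup\gamma_i\cup B_{\gamma_i}$, and note that by \eqref{eq:oneway} each path avoids the two half-planes of the other.
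\end{proof}

\begin{lemma}\label{le:forcing}
If moreover $\gamma_i$ is admissible of order $\leq n_i$, for $i=1,2$, then $\widetilde f^{n_1+n_2}(A_{\gamma_1})\cap B_{\gamma_2}\neq\emptyset$.
\end{lemma}

\begin{proof}
Lemma \ref{le:link} applies to $X_1=\widetilde f^{n_1}(A_{\gamma_1})\cup B_{\gamma_1}$ and $X_2=A_{\gamma_2}\cup\widetilde f^{-n_2}(B_{\gamma_2})$. By \eqref{eq:brouwer} and the disjointness of the four half-planes, $X_1$ avoids $A_{\gamma_2}$ and $X_2$ avoids $B_{\gamma_1}$. So $\widetilde f^{n_1}(A_{\gamma_1})$ meets $\widetilde f^{-n_2}(B_{\gamma_2})$.
\end{proof}

The next lemma shows that Theorem \ref{th:B} implies Theorem \ref{th:A}.

\begin{lemma}\label{le:reduction}
Under the hypothesis of Theorem \ref{th:A}, some compact admissible path has an $\F$-transverse self-intersection.
\end{lemma}

\begin{proof}
Choose compact subpaths $\alpha_1$, $\alpha_2$ of lifts of $\gamma_1$, $\gamma_2$ that intersect transversally. By recurrence there are covering automorphisms $S_1$, $S_2$ and compact subpaths $\beta_1$, $\beta_2$ of suitable lifts of $\gamma_1$, $\gamma_2$ such that:

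\smallskip
\noindent-\enskip $\beta_1$ begins with $S_1^{-1}\alpha_1$ and ends with a later subpath $\alpha_1'$ equivalent to $\alpha_1$;

\smallskip
\noindent-\enskip $\beta_2$ begins with $\alpha_2$ and ends with a later subpath equivalent to $S_2\alpha_2$.

\smallskip
\noindent The paths $\alpha'_1$ and $\alpha_2$ intersect transversally, so they have a common point. Let $\gamma$ follow $\beta_1$ up to this point and $\beta_2$ afterwards. It is admissible by Lemma \ref{le:forcing}, applied to $\beta_1$ and $\beta_2$. Up to equivalence, $\gamma$ contains $S_2\alpha_2$ and $S_2S_1\gamma$ contains $S_2\alpha_1$. So $\gamma$ and $S_2S_1\gamma$ intersect transversally.
\end{proof}

\subsection{The half-planes of a self-intersection}

From now on we assume the hypothesis of Theorem \ref{th:B}. We fix a transverse path $\gamma:[a,b]\to P$, admissible of order $\leq q$, and a covering automorphism $T$ such that $\gamma$ and $T\gamma$ intersect transversally at a leaf $\phi$. Set
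$$F=\widetilde f^q,\qquad A=A_\gamma,\qquad B=B_\gamma,\qquad A_k=T^kA,\qquad B_k=T^kB,\qquad \phi_k=T^k\phi.$$
We have
\begin{equation}\label{eq:dyn}
F^{-1}(A)\subset\inte(A),\qquad F(B)\subset B,\qquad F(A)\cap B\neq\emptyset,
\end{equation}
and Lemma \ref{le:link} gives
\begin{equation}\label{eq:link}
X\cap TX\neq\emptyset\quad\text{for every path connected set $X$ containing $A\cup B$.}
\end{equation}

\begin{lemma}\label{le:translates}
The half-planes $A_k$ and $B_l$, $k,l\in\Z$, are pairwise disjoint and form a locally finite family.
\end{lemma}

\begin{proof}
Since $A\cap TA=B\cap TB=\emptyset$, Brouwer's lemma shows that the $A_k$ are pairwise disjoint, and so are the $B_l$.

The path $T^k\gamma$ meets $\phi_{k-1}$ and $\phi_k$, in an order that does not depend on $k$. By \eqref{eq:oneway}, if $A$ or $B$ contained one of the $\phi_k$, it would contain two consecutive ones and would meet its image by $T$. So the leaves $\phi_k$ avoid all our half-planes. Now $T^k\gamma$ runs from $\partial A_k$ to $\phi_k$ and cannot leave $B_l$, so $\partial A_k\cap B_l=\emptyset$. Likewise $\partial B_l\cap A_k=\emptyset$. The connected set $B_l$ avoids the frontier of $A_k$ and is not contained in $A_k$, so it is disjoint from $A_k$.

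Two leaves that meet the same flow box are equal or joined by a transverse path. By \eqref{eq:oneway}, a flow box therefore meets at most one $A_k$ and at most one $B_l$.
\end{proof}

The rest of the proof of Theorem \ref{th:B} uses only \eqref{eq:dyn}, \eqref{eq:link} and Lemma \ref{le:translates}, and not the foliation.

\section{Construction of a strip}

The following proposition is the key step. It is illustrated in Figure \ref{fig}.

\begin{proposition}\label{pr:strip}
There exist a half-plane $D$, an arc $\sigma\subset\partial D$ and an integer $m\neq0$ such that:
\itm{i} the sets $T^kD$, $k\in\Z$, are pairwise disjoint;
\itm{ii} $D$ avoids the interior of every $A_k$, and $\partial D\setminus\sigma\subset A_{m-1}\cup A_m\cup A_{m+1}$;
\itm{iii} $B\subset\inte(D)$ and $F(\sigma)\subset T^mB$.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\foreach \x in {0,4}{
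\fill[black!10] (\x+.6,0) rectangle (\x+3.4,1.6);
\fill[white] (\x+1.4,0) rectangle (\x+2.6,.7);
\draw (\x+1.4,0)--(\x+1.4,.7)--(\x+2.6,.7)--(\x+2.6,0);
\draw[very thick] (\x+.6,1.6)--(\x+3.4,1.6);}
\foreach \x/\n in {0/1,4/2,8/3}{
\draw (\x-.6,0)--(\x-.6,1.9)--(\x+.6,1.9)--(\x+.6,0);
\node at (\x,.9){$A_{\n}$};}
\node at (1.9,.25){$B$};\node at (6.15,.25){$TB$};
\node at (1.1,1.8){$\sigma$};\node at (6.9,1.85){$T\sigma$};
\node at (1,.4){$Q$};\node at (7,.4){$TQ$};
\draw (1.8,.7)--(1.8,1.6);\node at (1.6,1.15){$\eta$};
\draw[dashed,->] (2.3,.5)..controls (2.3,3.1) and (5.7,3.1)..(5.7,.5);
\node at (4,2.75){$F(\eta)$};
\end{tikzpicture}
\caption{\small The strip $Q=D\setminus\inte(B)$, a crossing $\eta$ and its image, in a case where $m=1$. The bottom of the picture is at infinity.}\label{fig}
\end{figure}

\begin{proof}
The quotient $\widehat P=P/T$ is an open annulus, and we denote projections by a hat. By Lemma \ref{le:translates}, $A$ and $B$ project homeomorphically onto disjoint closed sets $\widehat A$ and $\widehat B$.

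\medskip
\noindent\emph{The arc.} The half-plane $V=F^{-1}(B)$ contains $B$, meets $A$, and is disjoint from $T^kV$ for $k\neq0$. By \eqref{eq:link} applied to $A\cup V$, it also meets $A_1$ or $A_{-1}$. Denote by $A'$ one of these two sets that it meets.

Call \emph{bridge} an arc of $V$ that joins two different sets $A_i$, $A_j$ and whose interior avoids all the $A_k$. A bridge projects injectively to $\widehat P$. Closing its projection with a segment of the line $\partial\widehat A$ gives a simple loop of degree $j-i$, so $|j-i|=1$. By local finiteness, an arc of $V$ from $A$ to $A'$ passes from $A$ to $A'$ through a finite sequence of bridges. Each of them changes the index by $\pm1$, so one of them, say $\sigma_0$, joins $A$ to $A'$.

\medskip
\noindent\emph{The half-plane.} Let $\widehat\tau$ be the segment of $\partial\widehat A$ between the ends of $\widehat\sigma_0$. The simple loop $\widehat\sigma_0\cup\widehat\tau$ is essential, and the connected set $\widehat A\setminus\widehat\tau$ lies on one side of it. Let $\widehat E$ be the closure of this side. Adding the corresponding end of $\widehat P$ turns $\widehat E$ into a closed disk, in which the two rays of $\partial\widehat A\setminus\widehat\tau$ and the added point form a cross-cut. So these rays cut $\widehat E$ into two closed sets, each homeomorphic to a half-plane. One is $\widehat A$. The other, $\widehat D$, is bounded by $\widehat\sigma_0$ and the two rays.

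Let $D_0$ be the lift of $\widehat D$ whose boundary contains $\sigma_0$. It is a half-plane and its translates by the powers of $T$ are pairwise disjoint. Its boundary consists of $\sigma_0$, a ray of $\partial A$ and a ray of $\partial A'$, and it meets $\bigcup_kA_k$ only along these two rays.

\medskip
\noindent\emph{The position of $B$.} We claim that $B$ meets $T^mD_0$ for some $m\neq0$. Suppose not. We will find a path connected set $X\supset A\cup B$ that projects injectively to $\widehat P$, contradicting \eqref{eq:link}.

If $B$ meets $D_0$, take $X=A\cup(D_0\setminus A')\cup B$. This set is path connected, and each of its three pieces avoids the non trivial translates of all three.

If $B$ does not meet $D_0$, then $\widehat B$ is disjoint from $\widehat E$. Join $\widehat\tau$ to $\widehat B$ by an arc $\widehat\delta$ whose interior avoids $\widehat E\cup\widehat B$. The lift $\delta$ that starts on $A$ ends on some $B_k$. The loop $\partial\widehat E$ has an outer collar disjoint from $\widehat B$. Replacing $\widehat\delta$ by its image under a power of the Dehn twist of this collar, we may suppose that $k=0$. Then take $X=A\cup\delta\cup B$. The claim is proved.

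\medskip
Since $m\neq0$, the set $B\subset V$ avoids $T^m\sigma_0\subset T^mV$. It also avoids the $A_k$, so it avoids $T^m\partial D_0$. Being connected, it lies in the interior of $T^mD_0$. As $F(\sigma_0)\subset B$, the proposition holds with $D=T^mD_0$ and $\sigma=T^m\sigma_0$.
\end{proof}

\section{Periodic points and entropy}

\subsection{The tent map}

Set $S=T^m$ and $Q=D\setminus\inte(B)$. The strip $Q$ is bounded by the lines $\partial B$ and $\partial D$, and is disjoint from $SQ$. Define
$$Q_0=Q\cap F^{-1}(Q),\qquad Q_1=Q\cap F^{-1}(SQ),$$
and let $g:Q_0\sqcup Q_1\to Q$ be equal to $F$ on $Q_0$ and to $S^{-1}F$ on $Q_1$. This map is continuous and satisfies $\pi\circ g=f^q\circ\pi$. It is injective, because $F(z)=S^{-1}F(z')$ would give $z'=Sz$.

A \emph{crossing} is a path in $Q$ with one end on $\partial B$ and the other on $\sigma$.

\begin{lemma}\label{le:tent}
The set $Q_1$ is compact. For each $\varepsilon\in\{0,1\}$, every crossing has a subpath in $Q_\varepsilon$ whose image by $g$ is a crossing.
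\end{lemma}

\begin{proof}
By \eqref{eq:dyn} and assertion {\bf ii)} of Proposition \ref{pr:strip}, the half-plane $F(D)$ avoids all the $A_k$. Hence
\begin{equation}\label{eq:gate}
F(D)\cap\partial D\subset\sigma,\qquad F(D)\cap S\partial D\subset S\sigma.
\end{equation}
The set $F(D)\cap D$ contains the half-plane $F(B)$, so $F(D)\setminus D$ is relatively compact by Lemma \ref{le:end}. It contains the closed set $F(Q_1)$, so $Q_1$ is compact.

If $\eta$ is a crossing, then $F(\eta)$ joins $B\subset\inte(D)$ to $SB\subset\inte(SD)$. Follow it from its end in $B$ until it first reaches $\partial D$. By \eqref{eq:gate} this happens on $\sigma$. The part between the last preceding visit to $B$ and this point is a crossing, which settles the case $\varepsilon=0$. Starting from the other end, we find in the same way the image by $S$ of a crossing, which settles the case $\varepsilon=1$.
\end{proof}

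For a word $w=w_0\dots w_{n-1}\in\{0,1\}^n$, let $Q_w$ be the set of points $z$ such that $g^i(z)$ is defined and belongs to $Q_{w_i}$ for $0\leq i<n$. Words of the same length give disjoint closed sets. On $Q_w$ we have
\begin{equation}\label{eq:iterate}
g^i=S^{-(w_0+\dots+w_{i-1})}F^i,\qquad 0\leq i\leq n.
\end{equation}
Say that $w$ is \emph{non zero} if some $w_i$ equals $1$. In that case $Q_w$ is compact, since by \eqref{eq:iterate} a homeomorphism of $P$ sends it into $Q_1$.

\begin{proposition}\label{pr:words}
For every non zero word $w$ of length $n$, the map $g^n$ has a fixed point in $Q_w$.
\end{proposition}

\begin{proof}
Identify $Q$ with the square $[0,1]^2$ minus its two left corners, in such a way that $\partial B=\{0\}\times(0,1)$ and $\sigma=\{1\}\times[0,1]$. For $z\in Q_w$, write $g^n(z)-z=(u(z),v(z))$. Suppose that there is no fixed point. Then the compact sets
$$C^+=\{z\in Q_w : u(z)=0,\ v(z)\geq0\},\qquad C^-=\{z\in Q_w : u(z)=0,\ v(z)\leq0\}$$
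are disjoint. Since $g^n$ takes its values in the square, $C^+$ avoids the top side and $C^-$ avoids the bottom side.

Choose a smooth function on the square, equal to $0$ on $C^+$ and on the bottom side, and to $1$ on $C^-$ and on the top side. A generic level set with value in $(0,1)$ is a compact $1$-manifold with an odd number of boundary points on each vertical side. So it contains an arc that joins these two sides. This arc is a crossing that avoids $C^+\cup C^-$.

By Lemma \ref{le:tent} applied $n$ times, it has a subpath in $Q_w$ whose image by $g^n$ joins the two vertical sides. We have $u\leq0$ at one end of this subpath and $u\geq0$ at the other. So the subpath meets $C^+\cup C^-$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}

Note that the fibers of $\pi$, restricted to a compact subset of $P$, have bounded cardinality. Let $N$ be such a bound for $Q_1$. The words of length $n$ that begin with $1$ give $2^{n-1}$ distinct fixed points of $g^n$ in $Q_1$. They project onto at least $2^{n-1}/N$ fixed points of $f^{qn}$. This proves {\bf i)}.

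Fix $n\geq2$ and let $W$ be the set of the $2^n-1$ non zero words of length $n$. The map $G=g^n$ is continuous and injective on the compact set $K=\bigsqcup_{w\in W}Q_w$. So the set $Z$ of points that have a full $G$-orbit in $K$ is compact, and $G$ is a homeomorphism of $Z$. The itinerary map $Z\to W^{\Z}$ is continuous and carries $G$ to the shift. By Proposition \ref{pr:words}, applied to a concatenation of $k$ words of $W$, every $k$-periodic sequence is the itinerary of a fixed point of $G^k$. Periodic sequences being dense, the itinerary map is onto. Finally, $\pi|_Z$ has fibers of bounded cardinality and semi-conjugates $G$ to the restriction of $f^{qn}$ to $Y=\pi(Z)$. This proves {\bf ii)}.

By Bowen's theorem,
$$qn\,h(f)\geq h(f^{qn}|_Y)=h(G|_Z)\geq\log(2^n-1).$$
Letting $n$ tend to $+\infty$ gives {\bf iii)}. This proves Theorem \ref{th:B} and, by Lemma \ref{le:reduction}, Theorem \ref{th:A}. \qed

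\medskip
Since $Y$ is a compact subset of $\dom(I)$, the same bound holds on the one point compactification of $\dom(I)$, which is the space considered in Remark 37 and Proposition 38 of \cite{LT1}.

\subsection{Rotation numbers}

We end with a by-product that was not needed above. It gives the existence part of \cite[Theorem M (1)]{LT2}, without the description of the transverse trajectories.

\begin{proposition}\label{pr:rotation}
Suppose that $\gamma$ meets $T^{-1}\phi$ before $\phi$. Then $T^{-r}\widetilde f^s$ has a fixed point for all positive integers $r$, $s$ such that $r/s\leq1/q$.
\end{proposition}

\begin{proof}
Let us first show that $m>0$. The half-plane $H=\overline{L(\phi)}$ contains $B$ and $TB$. For $k\leq0$ it avoids $A_k$, because $A_k\subset R(\phi_k)\subset R(\phi)$. If $m$ were negative, Proposition \ref{pr:strip} would give $H\cap\partial D\subset\sigma$, and $H\setminus D$ would be relatively compact by Lemma \ref{le:end}. This is impossible, since $TB\subset H\cap TD$.

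Now choose a word of length $ms$ with exactly $rq$ letters equal to $1$. By Proposition \ref{pr:words} and \eqref{eq:iterate}, there is a point $z$ such that $F^{ms}(z)=S^{rq}(z)$, that is, $(T^{-r}\widetilde f^s)^{mq}(z)=z$. By Brouwer's lemma, $T^{-r}\widetilde f^s$ has a fixed point.
\end{proof}

\end{document}
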